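\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cone}[1]{\overline{\Gamma_{#1}^{*}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\hole}{hole}
\DeclareMathOperator{\lev}{lev}

\begin{document}
\title{Recognizing limits of entropy functions of 64 random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for each fixed $n\ge64$, membership of an integer vector in
the closed entropic cone $\cone{n}$ is undecidable. Yashfe proved
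undecidability when $n$ is part of the input, and we reduce that problem
to the case $n=64$. The reduction is geometric: after the marginal
entropies are bounded by $1$, every $k$-dimensional integer linear image
of any cone $\cone{m}$ is an affine section of $\cone{4k+60}$. The main
tool is a linear polymatroid of fixed size, depending on an integer $a$,
from which the digits of $a$ can be reconstructed inside any almost
entropic extension.
\end{abstract}

\maketitle

\section{Introduction}

The joint entropies of $n$ random variables on a finite probability space
form a vector in $\R^{2^{n}}$. The closure of the set of these vectors is
a convex cone $\cone{n}$, whose points are called \emph{almost entropic}.
For $n\le3$ this cone is cut out by the Shannon inequalities \cite{Yeung}.
Yashfe \cite[Thm.~1]{Yashfe} proved that no algorithm, given $n$ and
$v\in\Z^{2^{n}}$, decides whether $v\in\cone{n}$. His instances are
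matroids, of which there are finitely many for each $n$. His theorem
therefore leaves open whether each individual cone can be recognized. We
show that this fails from $64$ variables on, and that this one case is as
hard as all the cases together.

\begin{thm}\label{thm:main}
There is an algorithm which, given $m$ and $v\in\Z^{2^{m}}$, computes
$v'\in\Z^{2^{64}}$ such that
\[
v\in\cone{m}\iff v'\in\cone{64}.
\]
For every fixed $n\ge64$, the set $\cone{n}\cap\Z^{2^{n}}$ is undecidable.
\end{thm}

This follows from a statement that turns projections of arbitrary entropic
cones into sections of a fixed one. Write $[m]=\{1,\dots,m\}$ and
\[
\cB_{m}=\{h\in\cone{m} : h(i)\le1\text{ for all }i\in[m]\}.
\]

\begin{thm}\label{thm:sections}
Let $k\ge1$ and $n=4k+60$. Given $m$ and a linear map
$\ell:\R^{2^{m}}\to\R^{k}$ with integer coefficients, one can compute an
injective affine map $\Phi:\R^{k}\to\R^{2^{n}}$ with integer coefficients
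such that
\[
\Phi^{-1}\bigl(\cone{n}\bigr)=\ell(\cB_{m}).
\]
\end{thm}

Combined with a result of Chen \cite{ChenImages}, it also gives
undecidability inside a single plane through the origin.

\begin{cor}\label{cor:line}
There are $u,w\in\Z^{2^{68}}$ and a noncomputable real number $\xi$ such
that $u+xw\in\cone{68}$ if and only if $0\le x\le\xi$. In particular, no
algorithm decides for which positive integers $i,j$ the vector $iu+jw$ is
almost entropic.
\end{cor}

The cases $4\le n\le63$ of the recognition problem remain open, and we do
not expect $64$ to be optimal. Theorem~\ref{thm:main} shows that the
problems with $n\ge64$ all have the same many-one degree, but we do not
identify that degree.

\subsection*{Related work}

Undecidability of the set of almost entropic integer vectors was
conjectured in the concluding remarks of \cite{GMM}. Li \cite{Li} and
K\"uhne and Yashfe \cite{KY} proved undecidability results for exact
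entropy functions. Yashfe \cite{Yashfe} passed to the closure using a
Desargues theorem for almost entropic polymatroids. Our frames are
variants of the partial Dowling geometries of \cite{KY,Yashfe}, and our
transport lemma rests on the same three-line intersection principle as
that Desargues theorem.

Chen \cite{ChenIneq,ChenImages} recently proved that validity of linear
information inequalities, and feasibility of linear equations over
$\cone{n}$, are undecidable for some fixed $n$. He also showed that the
linear \emph{images} of a fixed cone include all cones, in a given
dimension, with a computably enumerable set of rational generators. In
those problems a few linear statistics are given and the remaining
entropies are quantified over. A reduction to recognition has to write
down all $2^{n}$ entropies without knowing the answer, and this is why we
need sections. Like Chen, we use strict convexity to select one discrete
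parameter, and we use variables that omit a prescribed set of coordinates.
The use of permutations of independent samples in Lemma~\ref{lem:tie} goes
back to Chan and Yeung \cite{ChanYeung}.

\subsection*{Organization of the paper}

Section~\ref{sec:prelim} collects the facts we need about almost entropic
polymatroids. In Section~\ref{sec:frames} we obtain a group action from a
finite configuration. In Section~\ref{sec:integer} we use it to recover
the digits of an integer from ranks. In Section~\ref{sec:source} the
digits become a list of entropy queries to an arbitrary polymatroid. The
three results above are proved in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Polymatroids}

A \emph{polymatroid} is a monotone submodular real function $f$ on the
finite subsets of a ground set, with $f(\emptyset)=0$. We write $XZ$ or
$X\vee Z$ for a union, and put
\[
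f(X\mid Z)=f(XZ)-f(Z),\qquad f(X;Z\mid U)=f(X\mid U)-f(X\mid ZU).
\]
Sets $X,Z$ are \emph{independent} if $f(X;Z)=0$. We write $X\le Z$ if
$f(X\mid Z)=0$. When $X\le Z$ and $Z\le X$ we identify the two sets and
write $X=Z$; this respects unions and ranks. Two facts are used without
comment. If $X\le Z$ and $f(X)=f(Z)$, then $X=Z$. If $U$ is independent
of $Z$, then $f(X\mid U)=f(X)$ for all $X\le Z$.

\begin{defn}
Suppose $u$ is independent of $b$ and is independent of $b'$. Sets
$A\le b$ and $A'\le b'$ are \emph{matched along} $u$ if $Au=A'u$.
\end{defn}

Matched sets have equal ranks, and unions of matched pairs are matched.
Matches are unique: if $A',A''\le b'$ are both matched with $A$, then
$f(A''\mid A')=f(A''\mid A'u)=0$, and symmetrically.

\subsection{Almost entropic polymatroids}

Almost entropic polymatroids are closed under restriction, direct sums,
adding elements of rank zero (\emph{loops}), and naming a subset by a new
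element. They are also closed under contraction $f\mapsto f(\,\cdot\mid U)$,
because a conditional entropy function is an average of entropy functions.

We use the Ahlswede--K\"orner lemma \cite[Lemma~5]{MMRV} and the copy
lemma \cite{ZY,DFZ} in the following form; see \cite[Prop.~3.13]{BFP}.

\begin{lem}\label{lem:ext}
Let $f$ be almost entropic on a finite set $E$, and let $X,U\subseteq E$.
\begin{enumerate}
\item There is an almost entropic extension by an element $w\le X$ such
that $f(X'\mid w)=f(X'\mid U)$ for all $X'\subseteq X$.
\item There is an almost entropic extension by a copy $\tilde{X}$ of $X$
such that $f(\tilde{X};E\mid U)=0$, and $f(\tilde{X}'U')=f(X'U')$ for all
$X'\subseteq X$ and $U'\subseteq U$.
\end{enumerate}
\end{lem}

Call a polymatroid \emph{saturated} if its finite restrictions are almost
entropic and it contains an element $w$ as in (1) for all finite $X,U$.
Every finite almost entropic polymatroid has a saturated extension: add a
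$w$ for each pair of subsets, repeat, and take the union.

\begin{lem}[Three-line intersection; cf.\ {\cite[Prop.~3.16]{BFP}}]
\label{lem:three}
Suppose that in a saturated polymatroid
$f(X;Z\mid U)=f(X;U\mid Z)=f(Z;U\mid X)=0$. Then there is an element $w$
of rank $f(X;U)$ with $w\le X$, $w\le Z$ and $w\le U$.
\end{lem}

\begin{proof}
Take $w$ as in Lemma~\ref{lem:ext}(1) for the pair $XZ,U$. Then
$f(w)=f(XZ;U)=f(X;U)$, and $f(w\mid X)=f(w)+f(X\mid U)-f(X)=0$. Similarly
$w\le Z$. Hence $f(w\mid U)\le f(X;Z\mid U)=0$.
\end{proof}

The last two lemmas of this section are used to construct almost entropic
points.

\begin{lem}[Coding]\label{lem:coding}
Let $h$ be almost entropic on a finite set $E$, and let $c_{e}\ge h(e)$ be
integers. Then $h$ is a limit of functions $U\mapsto H(z_{U})/\nu$, where
$\nu$ is a positive integer and $z_{e}$ takes values in
$(\F_{2}^{\nu})^{c_{e}}$.
\end{lem}

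\begin{proof}
Take random variables whose entropy function is within $\varepsilon$ of
$h$. Replace those with $c_{e}=0$ by constants, at a cost of at most
$|E|\varepsilon$. Each of the others has entropy less than
$c_{e}(1+2\varepsilon)$. By the source coding theorem,
$\lfloor\nu/(1+2\varepsilon)\rfloor$ independent samples of it can be
encoded in $c_{e}\nu$ bits, with error probability tending to $0$ as
$\nu\to\infty$. By Fano's inequality the encoding changes each joint
entropy by $o(\nu)$. Now let $\varepsilon\to0$.
\end{proof}

\begin{lem}[Aligning two samples]\label{lem:tie}
Let $\omega$ be a random variable with finitely many values, and let
$\boldsymbol{\omega},\boldsymbol{\omega}'$ be independent sequences of
$\tau$ independent samples of $\omega$. There is a random variable $R$,
with finitely many values, such that for all functions $\varphi,\varphi'$,
applied entrywise,
\[
H\bigl(\varphi(\boldsymbol{\omega}),\varphi'(\boldsymbol{\omega}')\mid R\bigr)
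=\tau H\bigl(\varphi(\omega),\varphi'(\omega)\bigr)+o(\tau).
\]
\end{lem}

\begin{proof}
Order the values of $\omega$. Let $\sigma,\sigma'$ be permutations that
sort $\boldsymbol{\omega},\boldsymbol{\omega}'$, breaking ties
independently and uniformly at random. Put $R=\sigma'^{-1}\sigma$. By
symmetry $\sigma'$ is uniform, and it is independent of
$(\boldsymbol{\omega},\sigma)$. So $R$ is independent of
$\boldsymbol{\omega}$.

By the law of large numbers, the expected number of positions where the
sorted sequences differ is $o(\tau)$. The same then holds for
$R\boldsymbol{\omega}$ and $\boldsymbol{\omega}'$. By Fano's inequality at
each position, replacing $\varphi'(\boldsymbol{\omega}')$ with
$\varphi'(R\boldsymbol{\omega})$ changes the left side by $o(\tau)$. After
the replacement it equals
$H(\varphi(\boldsymbol{\omega}),\varphi'(\boldsymbol{\omega}))$.
\end{proof}

\section{Frames and group actions}\label{sec:frames}

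Fix an integer $q\ge5$. We work with the group
\[
G=\langle r,s,t\mid rs=sr,\ rt=tr,\ ts=s^{q}t\rangle
\]
and its subsets
\[
\Sigma=\{e,r^{-1},s,t\},\qquad
S=\{e,s,s^{2},\dots,s^{q},\ t,\ ts,\ r^{-1},\ sr^{-1},\ tr^{-1}\}.
\]

\begin{defn}
A \emph{frame} of rank $\mu$ in a polymatroid consists of \emph{vertices}
$b_{1},b_{2},b_{3}$ and \emph{edges} $g_{12},g_{13}$ ($g\in S$) and
$g_{23}$ ($g\in\Sigma$), all of rank $\mu$, such that:
\begin{enumerate}
\item $f(b_{1}b_{2}b_{3})=3\mu$;
\item $b_{i}g_{ij}=b_{j}g_{ij}=b_{i}b_{j}$ for every edge $g_{ij}$;
\item if $g,gg'\in S$ and $g'\in\Sigma$, then each of
$g_{12},g'_{23},(gg')_{13}$ is $\le$ the union of the other two.
\end{enumerate}
The triples in (3) are the \emph{faces} of the frame.
\end{defn}

A frame has $3+2(q+6)+4=2q+19$ elements. A face together with any vertex
has rank $3\mu$. Hence a face has rank $2\mu$ and is independent of each
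vertex.

For the rest of this section, fix a frame in a saturated polymatroid.

\begin{lem}[Transport]\label{lem:transport}
Let $u_{12},u_{23},u_{13}$ be a face, and let $X_{1}\le b_{1}$ and
$X_{2}\le b_{2}$ be matched along $u_{12}$. Then some $X_{3}\le b_{3}$ is
matched with $X_{1}$ along $u_{13}$ and with $X_{2}$ along $u_{23}$. The
same holds with the indices permuted.
\end{lem}

\begin{proof}
Put $\alpha=f(X_{1})=f(X_{2})$, $U=X_{1}u_{13}$ and $Z=X_{2}u_{23}$. Then
$UZ=X_{1}u_{12}u_{23}u_{13}$, and
\begin{gather*}
f(b_{3})=\mu,\qquad f(U)=f(Z)=\mu+\alpha,\qquad f(UZ)=2\mu+\alpha,\\
f(b_{3}U)=f(b_{3}Z)=2\mu,\qquad f(b_{3}UZ)=3\mu.
\end{gather*}
So Lemma~\ref{lem:three} applies to $b_{3},Z,U$, and gives $X_{3}$ of rank
$\alpha$ below all three. Now $X_{3}u_{13}\le U$, and both sides have rank
$\mu+\alpha$, so they are equal. Likewise $X_{3}u_{23}=Z$. The argument is
symmetric in the indices.
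\end{proof}

Let $\cL$ be the set of all $X\le b_{1}$ that have a match
$X^{(2)}\le b_{2}$ along $e_{12}$. It is closed under unions.

\begin{thm}\label{thm:action}
The group $G$ acts on $\cL$, preserving unions and ranks, in such a way
that for $g\in S$ the set $gX$ is the match of $X^{(2)}$ along $g_{12}$.
In particular,
\begin{equation}\label{eq:action}
f(X\vee gZ)=f\bigl(XZ^{(2)}g_{12}\bigr)-\mu\qquad(X,Z\in\cL,\ g\in S).
\end{equation}
\end{thm}

\begin{proof}
Call two edges at $b_{i}$ adjacent if they lie in a common face. The
resulting graph is connected for each $i$:
\begin{itemize}
\item At $b_{1}$, the edge $g_{12}$ is adjacent to $g_{13}$ and to
$(gg')_{13}$, and every element of $S$ is reached from $e$, within $S$, by
right multiplications by elements $g'\in\Sigma$.
\item At $b_{2}$, each $g_{12}$ is adjacent to $e_{23}$, and each $g_{23}$
to $e_{12}$.
\item At $b_{3}$, each $g_{13}$ is adjacent to $e_{23}$, and each $g_{23}$
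to $g_{13}$.
\end{itemize}
By Lemma~\ref{lem:transport}, a set $X\le b_{i}$ with a match along one
edge at $b_{i}$ therefore has a match along all of them. Let $\cL_{i}$ be
the collection of these sets, so that $\cL_{1}=\cL$. Matching along
$g_{ij}$ is a bijection $[g]_{ij}:\cL_{j}\to\cL_{i}$ which preserves
unions and ranks. Lemma~\ref{lem:transport} and uniqueness of matches give
$[g]_{12}[g']_{23}=[gg']_{13}$ for every face.

Identify the three collections using the maps $[e]_{ij}$. This is
consistent because $e_{12},e_{23},e_{13}$ is a face. The faces
$g_{12},e_{23},g_{13}$ and $e_{12},g_{23},g_{13}$ show that $[g]_{ij}$
then depends only on $g$; call it $[g]$. The other faces give
\[
[s][r^{-1}]=[r^{-1}][s],\qquad[t][r^{-1}]=[r^{-1}][t],\qquad
[t][s]=[ts]=[s]^{q}[t],
\]
and express each $[g]$ as the corresponding product of generators. This
defines the action. Finally, $XZ^{(2)}g_{12}=(X\vee gZ)g_{12}$, and
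$g_{12}$ is independent of $b_{1}$. This gives \eqref{eq:action}.
\end{proof}

\section{The polymatroid of an integer}\label{sec:integer}

\begin{construction}\label{cons:linear}
Let $a\ge1$ be an integer with base $q$ expansion $a=\sum_{y}a_{y}q^{y}$.
Put $x_{y}=\lfloor a/q^{y}\rfloor$, so that $x_{y}=qx_{y+1}+a_{y}$. Let
\[
N=a+2,\qquad M=2q^{2}N+1,\qquad\Omega=\Z/M\times\Z/N,\qquad\mu=MN.
\]
We identify $\Z/N$ with $\{0,\dots,N-1\}$. Note that $x_{y}=a_{y}=0$ for
$y\ge a$. The group $G$ acts on $\Omega$ by
\[
r(x,y)=(x,y+1),\qquad s(x,y)=(x+1,y),\qquad t(x,y)=(qx,y),
\]
and on functions by $(gv)(p)=v(g^{-1}p)$. We introduce $q+8$ \emph{labels}
$X$, each with a subset $\Omega_{X}\subseteq\Omega$:
\[
\begin{array}{c|l}
X & \Omega_{X}\\ \hline
C_{0} & \{(x,y):x,y\ge0,\ x+y\le a\}\\
C_{1} & \{(x,y):x,y\ge0,\ x+y\le a-1\}\\
A_{1},A_{2},A_{3} & \text{the sides $y=0$, $x=0$, $x+y=a$ of the triangle }\Omega_{C_{0}}\\
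F & \{(0,-1)\}\\
Q & \{0,q,2q,\dots,aq\}\times\Z/N\\
J_{0} & \{(x_{y},y):0\le y<N\}\cup(\{0\}\times\Z/N)\\
J_{1} & tr^{-1}\Omega_{J_{0}}\\
W_{j}\ (1\le j<q) & \Z/M\times\{y:a_{y}\ge j\}
\end{array}
\]
Let $E_{0}$ index the following linear functions of
$(v_{1},v_{2},v_{3})\in(\F_{2}^{\Omega})^{3}$: the vertices $b_{i}=v_{i}$,
the edges $g_{ij}=v_{i}-gv_{j}$ of a frame, and for each label $X$ the two
restrictions
\[
X^{(i)}=v_{i}|_{\Omega\setminus\Omega_{X}}\qquad(i=1,2).
\]
Let $\rho_{a}$ be their rank function. It is computable from $a$, and
$|E_{0}|=(2q+19)+2(q+8)=4q+35$.
\end{construction}

In the rest of this section, $f$ is an \emph{arbitrary} saturated
extension of $\rho_{a}$. The vertices and edges form a frame, so $G$ acts
on $\cL$. The elements $X^{(1)}$ and $X^{(2)}$ are matched along $e_{12}$,
and we write $X$ for $X^{(1)}\in\cL$. For $X\le b_{1}$ let $c(X)=\mu-f(X)$
be its \emph{corank}.

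For a set $X$ of labels, let $\Omega_{X}$ be the intersection of the
corresponding subsets of $\Omega$. Given $v_{1}-gv_{2}$, the coordinates
$v_{2}(p)$ and $v_{1}(gp)$ determine each other. So \eqref{eq:action}
yields, for sets of labels $X,Z$,
\begin{equation}\label{eq:visible}
c(X\vee gZ)=|\Omega_{X}\cap g\Omega_{Z}|\qquad(g\in S\cup S^{-1}).
\end{equation}
The case $g\in S^{-1}$ follows from $c(X\vee gZ)=c(Z\vee g^{-1}X)$. In
particular, $X'\vee gZ'\le X\vee gZ$ whenever
$\Omega_{X}\cap g\Omega_{Z}\subseteq\Omega_{X'}\cap g\Omega_{Z'}$.

Formula \eqref{eq:visible} involves only a fixed finite part of $G$. The
next lemma reaches the powers $s^{a}$ and $r^{a}$. The idea is that the
area of a triangle is a strictly convex function of its side, so a mixture
of triangles of different sizes would have too large an area.

\begin{lem}[The triangle]\label{lem:triangle}
Put $D=A_{1}\vee A_{2}$. Then $c(D)=1$, and
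\begin{gather*}
A_{1}\le s^{j}D\quad\text{and}\quad A_{2}\le r^{j}D\qquad(0\le j\le a),\\
A_{1}\vee A_{3}=s^{a}D,\qquad F=r^{-1}D,\qquad r^{N}D=tD=D.
\end{gather*}
\end{lem}

\begin{proof}
Define monotone maps on $\cL$ by
\[
\psi_{1}X=X\vee s^{-1}X,\qquad\psi_{2}X=X\vee r^{-1}X,\qquad
\psi_{3}X=s^{-1}X\vee r^{-1}X.
\]
They commute with one another and with $r$ and $s$. By
\eqref{eq:visible}, $\psi_{1}C_{0}=\psi_{2}C_{0}=C_{1}$. Hence
$\psi_{3}C_{0}\le C_{1}$, with equality since
$c(C_{0}\vee sr^{-1}C_{0})=c(C_{1})$. As the maps commute,
$C_{j}:=\psi_{i}^{j}C_{0}$ does not depend on $i$.

By \eqref{eq:visible}, $c(A_{i})=a+1$ and $c(\psi_{i}A_{i})=a$. Thus
$\psi_{i}^{j}A_{i}$ is a union of $j+1$ translates of $A_{i}$, each of
rank $1$ over the preceding one. It follows that
\begin{equation}\label{eq:side}
c(\psi_{i}^{j}A_{i})\ge a+1-j.
\end{equation}
Next, \eqref{eq:visible} gives $C_{0}\le A_{1}$, $C_{0}\le rC_{1}$ and
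$A_{1}\vee rC_{1}=b_{1}$. Applying $\psi_{1}^{j}$, we see that $C_{j}$
lies below both $\psi_{1}^{j}A_{1}$ and $rC_{j+1}$, and that their union
is $b_{1}$. Submodularity gives
\[
c(C_{j})\ge c(\psi_{1}^{j}A_{1})+c(rC_{j+1})\ge a+1-j+c(C_{j+1}).
\]
Sum over $0\le j<a$. Since $c(C_{0})=1+2+\dots+(a+1)$, we obtain
$c(C_{a})\le1$.

For each $i$ we have $C_{0}\le A_{i}$, and so $C_{a}\le\psi_{i}^{a}A_{i}$.
By \eqref{eq:side} these two sets are equal and have corank $1$. Expanding
$\psi_{i}^{a}A_{i}$ gives, for $0\le j\le a$,
\[
A_{1}\le s^{j}C_{a},\qquad A_{2}\le r^{j}C_{a},\qquad
A_{3}\le s^{j}r^{a-j}C_{a}.
\]
The union of two different sides has corank $1$ by \eqref{eq:visible}.
Therefore $D=C_{a}$, $A_{1}\vee A_{3}=s^{a}D$ and $A_{2}\vee A_{3}=r^{a}D$.
Finally, \eqref{eq:visible} gives $tD=D$, $F=r^{-1}D$ and
$F=r(A_{2}\vee A_{3})$. The last two equalities imply $r^{a+2}D=D$.
\end{proof}

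For $0\le y<N$ put $D_{y}=r^{y}D$ and $K_{y}=r^{y+1}A_{2}$. For
$I\subseteq\Z/N$ let $K_{I}$ be the union of the $K_{y}$ with $y\in I$.
The sets $K_{y}$ will serve as coordinates.

\begin{lem}[Coordinates]\label{lem:cells}
Let $I\subseteq\Z/N$ be nonempty. Then $c(K_{I})=N-|I|$, and $K_{I}$ is
the greatest $X\le b_{1}$ such that $X\le D_{y}$ for all $y\notin I$. This
remains true in any polymatroid in which $b_{1}$, the $D_{y}$ and the
$K_{y}$ have the same joint ranks as in $f$.
\end{lem}

\begin{proof}
We have $c(K_{y})=N-1$, and Lemma~\ref{lem:triangle} gives
$K_{y}\le D_{y'}$ for all $y'\ne y$. Since $A_{1}\vee rA_{2}=b_{1}$ by
\eqref{eq:visible}, we also have $K_{y}\vee D_{y}=b_{1}$. From here on we
use only the polymatroid axioms.

If $X\le D_{y}$, then $f(K_{y}\mid X)\ge f(K_{y}\mid D_{y})=1$. Building
$K_{I}$ one term at a time therefore gives $c(K_{I})\le N-|I|$. Now
suppose $X\le b_{1}$ and $X\le D_{y}$ for all $y\notin I$. Adding the
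remaining $K_{y}$ to $XK_{I}$ one at a time gives $c(XK_{I})\ge N-|I|$.
Hence $X\le K_{I}$ and $c(K_{I})=N-|I|$.
\end{proof}

\begin{thm}[Reading the digits]\label{thm:digits}
For $1\le j<q$, let $I_{j}=\{y\in\Z/N:a_{y}<j\}$. Then
$A_{2}\vee W_{j}=K_{I_{j}}$.
\end{thm}

\begin{proof}
For $X\in\cL$ define
\[
\hole(X)=\{(x,y)\in\Z^{2}:X\le s^{x}r^{y}D\}.
\]
This map reverses order and turns unions into intersections. Since $tD=D$,
we have $ts^{x}r^{y}D=s^{qx}r^{y}D$. So for $g=r,s,t$, acting on $\Z^{2}$
by the formulas of Construction~\ref{cons:linear}, a point $p$ lies in
$\hole(X)$ if and only if $gp$ lies in $\hole(gX)$.

Let $0\le i<q$. As $M>qN$, the set $\Omega_{Q}\cap s^{-i}\Omega_{J_{0}}$
consists of the points $(qx_{y+1},y)$ with $a_{y}=i$, together with the
column $x=0$ if $i=0$. Hence \eqref{eq:visible} gives
\begin{equation}\label{eq:rules}
J_{1}\le Q\vee s^{-i}J_{0},\qquad
W_{j}\le Q\vee s^{-i}J_{0}\quad(1\le j\le i).
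\end{equation}
It also gives
\[
Q\le tA_{1},\quad rQ=Q,\quad J_{0}\le A_{1}\vee A_{3},\quad
J_{1}=tr^{-1}J_{0},\quad sW_{j}=W_{j}.
\]
By Lemma~\ref{lem:triangle} and the first three of these relations,
$\hole(Q)$ contains $(qx,y)$ for all $0\le x\le a$ and all $y$, and
$\hole(J_{0})$ contains $(a,0)=(x_{0},0)$.

Suppose $(x_{y},y)\in\hole(J_{0})$. Then
$(qx_{y+1},y)\in\hole(Q\vee s^{-a_{y}}J_{0})$. By \eqref{eq:rules} this
point lies in $\hole(J_{1})$, so $(x_{y+1},y+1)\in\hole(J_{0})$. By
induction this applies to every $y\ge0$. If $a_{y}\ge j$, then
\eqref{eq:rules} also puts $(qx_{y+1},y)$ in $\hole(W_{j})$, and
$sW_{j}=W_{j}$ gives $W_{j}\le D_{y}$. Such a $y$ is at most $a$, so
$A_{2}\le D_{y}$ as well.

Lemma~\ref{lem:cells} now gives $A_{2}\vee W_{j}\le K_{I_{j}}$. The left
side has corank $N-|I_{j}|$ by \eqref{eq:visible}, so equality holds.
\end{proof}

\section{Periodic sources}\label{sec:source}

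We now add nine elements to $E_{0}$. Conditioning on one of them, $Y$,
puts a polymatroid on the coordinates $K_{y}$. The other eight force this
polymatroid to be periodic.

Call $a$ \emph{admissible with period} $d\ge4$ if $d$ divides $N=a+2$ and
\[
a_{0}=\dots=a_{d-2}=q-2,\qquad a_{d-1}=q-1,\qquad
a_{y}\le q-3\quad(y\ge d).
\]
Put $B=\{0,\dots,d-1\}$ and $L=N/d\ge2$. Then $\Z/N$ is divided into $L$
\emph{blocks} $id+B$. The sets $I_{q-2}$ and $I_{q-1}$ are the complements
of $B$ and of $\{d-1\}$. For a polymatroid $\gamma$ on $B$, let
$\bar{\gamma}$ be the polymatroid on $\Z/N$ which is the direct sum of the
translates of $\gamma$ to the blocks.

\begin{construction}\label{cons:full}
Let $a$ be admissible, and let $\lambda,\beta_{1},\dots,\beta_{q-3}$ be
real numbers. Put
\[
\beta_{0}=0,\quad\beta_{q-2}=(L-1)\lambda,\quad\beta_{q-1}=L\lambda,\quad
\eta=3\mu+L\lambda,\quad\kappa=2(3\mu+N).
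\]
Give each element of $E_{0}$ a \emph{level}. The elements $X^{(1)}$ with
$X\in\{C_{0},C_{1},A_{2},Q,J_{0},J_{1}\}$ have level $0$, the element
$W_{j}^{(1)}$ has level $j$, and all others have level $q-1$. Let
$\lev(U)$ be the highest level in $U$, with $\lev(\emptyset)=0$. Add an
element $Y$, and for $U\subseteq E_{0}$ set
\begin{equation}\label{eq:Y}
f(U)=\rho_{a}(U),\qquad f(UY)=3\mu+\beta_{\lev(U)}.
\end{equation}
Next add a set $E'$ of six elements. Let $\pi_{0}$ be a bijection from
$E'$ to
\[
\{b_{1},\ b_{2},\ e_{12},\ (r^{-1})_{12},\ Y,\ F^{(1)}\},
\]
and let $\pi_{1}$ be the same map with the value $F^{(1)}$ replaced by the
set $A_{2}^{(1)}W_{q-1}^{(1)}$. Finally add elements $T_{0},T_{1}$. For
$U\subseteq E_{0}\cup\{Y\}$ and $V\subseteq E'$ set
\begin{equation}\label{eq:T}
\begin{aligned}
f(UV) & =f(U)+f(\pi_{0}V),\\
f(UVT_{i}) & =\kappa+\eta+f(U\cup\pi_{i}V)\qquad(i=0,1),\\
f(UVT_{0}T_{1}) & =\kappa+2\eta.
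\end{aligned}
\end{equation}
This defines a function $f_{a,\lambda,\beta}$ on all subsets of a set of
size $4q+44$.
\end{construction}

\begin{thm}\label{thm:source}
Let $a$ be admissible with period $d$. Call $\gamma$ a \emph{solution} if
it is an almost entropic polymatroid on $B$ such that
\[
\gamma(y)\le1\quad(y\in B),\qquad\gamma(B)=\lambda,\qquad
\bar{\gamma}(I_{j})=\beta_{j}\quad(1\le j\le q-3).
\]
\begin{enumerate}
\item If $f_{a,\lambda,\beta}$ is almost entropic, then a solution exists.
\item If there is a solution in which $0$, $d-2$ and $d-1$ are loops, then
$f_{a,\lambda,\beta}$ is almost entropic.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of (1)]
Let $f$ be a saturated extension of $f_{a,\lambda,\beta}$. It extends
$\rho_{a}$, so Section~\ref{sec:integer} applies. In particular
$F=D_{-1}$, and $A_{2}\vee W_{q-1}=K_{I_{q-1}}=D_{d-1}$. Define an almost
entropic polymatroid on $\Z/N$ by
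\[
\chi(I)=f(K_{I}\mid Y).
\]
By Theorem~\ref{thm:digits} and \eqref{eq:Y}, $\chi(I_{j})=\beta_{j}$ for
$1\le j<q$, and $\chi(\Z/N)=f(b_{1}\mid Y)=L\lambda$.

\emph{Periodicity.} We claim that $\chi(I+d)=\chi(I)$. Let $Z$ be a finite
set consisting of $E_{0}$, $Y$, and representatives of all $D_{y}$,
$D_{y}^{(2)}$ and $K_{y}$. By \eqref{eq:Y}, the set $Z$ and its subsets
$\pi_{i}E'$ have rank $\eta$. By \eqref{eq:T}, $f(E')=\eta$, each $T_{i}$
is independent of $E'$, and
\begin{equation}\label{eq:tied}
uT_{i}=\pi_{i}(u)T_{i}\quad(u\in E'),\qquad\text{hence}\qquad E'T_{i}=ZT_{i}.
\end{equation}
Restrict $f$ to $ZE'T_{0}T_{1}$, and use Lemma~\ref{lem:ext}(2) to add a
copy $\tilde{Z}\tilde{T}_{1}$ of $ZT_{1}$ over $E'$. Put
$T=T_{0}\tilde{T}_{1}$. Then
\[
f(T\mid E')=f(T_{0}\mid E')+f(\tilde{T}_{1}\mid E')
=f(T_{0})+f(\tilde{T}_{1})\ge f(T),
\]
so $T$ is independent of $E'$. By \eqref{eq:tied},
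$f(Z\mid T)=f(\tilde{Z}\mid T)=f(E'\mid T)=\eta$. Thus $T$ is independent
of $Z$, and also of $\tilde{Z}$.

We now work in the contraction $f^{*}=f(\,\cdot\mid T)$. It agrees with
$f$ on subsets of $Z$ and on subsets of $\tilde{Z}$. By \eqref{eq:tied},
in $f^{*}$ each of $b_{1},b_{2},e_{12},(r^{-1})_{12},Y$ equals its copy,
and $D_{-1}=\tilde{D}_{d-1}$. Suppose $D_{y}=\tilde{D}_{y+d}$. By
uniqueness, the matches of these two sets along $e_{12}$ are equal. So are
the matches of the latter along $(r^{-1})_{12}$, which means that
$D_{y-1}=\tilde{D}_{y+d-1}$. Hence $D_{y}=\tilde{D}_{y+d}$ for all
$y\in\Z/N$.

For nonempty $I$, Lemma~\ref{lem:cells} applied in $f^{*}$ gives
$\tilde{K}_{I+d}\le K_{I}$. The ranks agree, so these sets are equal, and
\[
\chi(I)=f^{*}(K_{I}\mid Y)=f^{*}(\tilde{K}_{I+d}\mid\tilde{Y})=\chi(I+d).
\]

\emph{Independence of the blocks.} The complement of $B$ is $I_{q-2}$,
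which has $\chi$-rank $(L-1)\lambda$. By periodicity, every block has rank
$\lambda$ over the union of the others. Expand $\chi(\Z/N)=L\lambda$ by
the chain rule along the blocks. Each of the $L$ terms is at least
$\lambda$, so each equals $\lambda$. The first term is $\chi(B)$. Thus the
ranks of the blocks add up to the total rank, and $\chi=\bar{\gamma}$,
where $\gamma$ is the restriction of $\chi$ to $B$.

Finally, $y$ and $y+d$ lie in different blocks, so
$\gamma(y)=f(K_{y}\mid K_{y+d}Y)\le f(K_{y}\mid K_{y+d})=1$. Hence
$\gamma$ is a solution.
\end{proof}

\begin{proof}[Proof of (2)]
By Lemma~\ref{lem:coding}, approximate $\gamma$ by $1/\nu$ times the
entropy function of a vector in $(\F_{2}^{\nu})^{B}$ whose coordinates
$0,d-2,d-1$ vanish. Place an independent copy of this vector on each
block. We obtain $z\in(\F_{2}^{\nu})^{\Z/N}$ with $z_{0}=z_{a}=z_{a+1}=0$.
Measure entropy in units of $\nu$ bits. Since $f_{a,\lambda,\beta}$ is
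continuous in its parameters, we may assume that $\lambda=H(z_{B})$ and
$\beta_{j}=H(z_{I_{j}})$ exactly.

\emph{The element $Y$.} Let $\mathbf{v}=(v_{1},v_{2},v_{3})$ be uniform in
$((\F_{2}^{\nu})^{\Omega})^{3}$ and independent of $z$. The linear
functions of Construction~\ref{cons:linear}, evaluated at $\mathbf{v}$,
have entropy function $\rho_{a}$. Define
$\mathbf{z}=(\mathbf{z}_{1},\mathbf{z}_{2},\mathbf{z}_{3})$ in the same
space by
\[
\mathbf{z}_{1}(0,y)=z_{y},\qquad
\mathbf{z}_{2}(qN+i,y)=z_{y+i}\quad(0\le i<N),\qquad
\mathbf{z}_{3}(qN+N,y)=z_{y},
\]
with all other entries zero. Put $Y=\mathbf{v}+\mathbf{z}$. This is
uniform and independent of $z$. By linearity, for $U\subseteq E_{0}$,
\[
H(U(\mathbf{v}),Y)=3\mu+H(U(\mathbf{z})).
\]
We check what each element of $E_{0}$ reveals when evaluated at
$\mathbf{z}$.
\begin{itemize}
\item A vertex determines $z$.
\item An edge $\mathbf{z}_{i}-g\mathbf{z}_{j}$, where $i<j$, determines
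$z$. Indeed, $g\in S$ sends a first coordinate $x\le qN+N$ to one between
$x$ and $qx+q<M$, so the two terms have disjoint supports.
\item Each $X^{(2)}$ determines $z$, because no set $\Omega_{X}$ contains
any of the points $(qN+i,N-1)$, $0\le i<N$.
\item Each $X^{(1)}$ reveals exactly the $z_{y}$ with
$(0,y)\notin\Omega_{X}$. For $C_{0},C_{1},A_{2},Q,J_{0},J_{1}$ these are
among $z_{a},z_{a+1}$, which vanish. For $A_{1},A_{3},F$ the only
coordinate omitted is $z_{0},z_{a},z_{a+1}$, respectively, so they
determine $z$. For $W_{j}$ we get $z_{I_{j}}$.
\end{itemize}
The sets $I_{j}$ increase with $j$. So $H(U(\mathbf{z}))=\beta_{\lev(U)}$,
which gives \eqref{eq:Y}.

\emph{The other eight elements.} All the variables so far are functions of
$\omega=(\mathbf{v},z)$, and $H(\omega)=\eta$. Let $\omega'$ be an
independent copy of $\omega$, and realize $u\in E'$ as
$\pi_{0}(u)(\omega')$. This gives the first line of \eqref{eq:T}.

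Let $\theta$ replace each $v_{i}$ by $r^{-d}v_{i}$, and $(z_{y})_{y}$ by
$(z_{y+d})_{y}$. It is a bijection that preserves the distribution of
$\omega$. Evaluating $b_{1},b_{2},e_{12},(r^{-1})_{12}$ or $Y$ at
$\theta\omega$ only permutes its entries. The variable
$F^{(1)}(\theta\omega)$ lists all entries of $v_{1}$ except the one at
$(0,d-1)$. Thus $\pi_{0}(u)(\theta\omega)$ and $\pi_{1}(u)(\omega)$
determine each other for every $u\in E'$.

The pair $(\omega,\omega')$ takes values in $(\F_{2}^{\nu})^{\kappa}$. Let
$P_{0}$ be uniform in this space and independent of the pair, and let
$P_{1}=P_{0}+(\omega,\omega')$. Each $P_{i}$ has entropy $\kappa$ and is
independent of $(\omega,\omega')$. Together they determine it.

Take $\tau$ independent samples of all these variables. Apply
Lemma~\ref{lem:tie} to the samples of $\omega,\omega'$ to get $R_{0}$, and
to the samples of $\theta\omega,\omega'$ to get $R_{1}$. For $i=0,1$ apply
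Lemma~\ref{lem:ext}(1) to the pair consisting of
$E_{0}\cup E'\cup\{Y,\omega,\omega'\}$ and $R_{i}$, and call the new
element $w_{i}$. Delete $R_{0},R_{1}$, divide by $\tau$, and take a limit
point as $\tau\to\infty$. One exists because the ranks are bounded by
$\kappa+2\eta$. We obtain an almost entropic polymatroid $f$ in which
$w_{i}\le\omega\omega'$ and
\[
f(\omega\omega'\mid w_{i})=\eta,\qquad
f(UV\mid w_{i})=f(U\cup\pi_{i}V)
\]
for all $U\subseteq E_{0}\cup\{Y\}$ and $V\subseteq E'$. In particular
$f(w_{i})=2\eta-\eta=\eta$.

Set $T_{i}=w_{i}P_{i}$. The second line of \eqref{eq:T} holds because
$P_{i}$ is independent of $\omega\omega'$. The third holds because
$P_{0}P_{1}$ has rank $\kappa+2\eta$ and every element lies below it.
\end{proof}

\section{The main undecidability results}\label{sec:main}

It remains to write a given linear map into the digits of $a$.

\begin{proof}[Proof of Theorem~\ref{thm:sections}]
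Take $q=k+4$, so that $4q+44=4k+60$. Write
$\ell=(\ell_{1},\dots,\ell_{k})$. Choose a form $\ell_{0}$ such that
$\ell_{0}$ and all $\ell_{0}+\ell_{j}$ have nonnegative integer
coefficients. Let $\alpha$ be $m$ times the sum of the coefficients of
$\ell_{0}$, so that $0\le\ell_{0}\le\alpha$ on $\cB_{m}$. Put
$\lambda=m+\alpha$, and choose a prime $d>\max(q,2\lambda+2)$. Inside
$B=\{0,\dots,d-1\}$, split $\{1,\dots,2\lambda\}$ into $[m]$, a set $B'$
of size $\alpha$, and a set $B''$ of size $\lambda$. For a polymatroid
$\gamma$ on $B$, evaluate the forms $\ell_{j}$ on its restriction to
$[m]$, and put
\[
\varphi_{k+1}(\gamma)=\ell_{0}(\gamma)+\sum_{y\in B'}\gamma(y),\qquad
\varphi_{j}=\varphi_{k+1}+\ell_{j}\quad(1\le j\le k).
\]
Each $\varphi_{j}$ is a sum, with repetitions, of terms $\gamma(U)$ with
$U\subsetneq B$.

\emph{Choice of $a$.} On $B$, use the digits required for admissibility.
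To each term $\gamma(U)$ of each $\varphi_{j}$ assign a new block $id+B$.
Put the digit $j-1$ on $id+U$, and the digit $j$ on the rest of the block.
Its contribution to $\bar{\gamma}(I_{j'})$ is $0$ if $j'<j$, is
$\gamma(U)$ if $j'=j$, and is $\gamma(B)$ if $j'>j$.

Next put the digit $k+1$ at $\delta$ positions in further blocks, all of
them multiples of $d(d-1)$. By Fermat's little theorem each one adds $k+1$
to $a$ modulo $d$. Since $d>k+1$ is prime, we can choose $\delta$ so that
$d$ divides $a+2$. All remaining digits are zero. As $k+1=q-3$, the
integer $a$ is admissible. Each block we have used contains a nonzero
digit, and so lies within $\{0,\dots,N-1\}$. Adding the contributions of
all $L$ blocks gives
\begin{equation}\label{eq:queries}
\bar{\gamma}(I_{j})=\varphi_{j}(\gamma)+n_{j}\gamma(B)
+\delta\,\gamma(B\setminus\{0\})\qquad(1\le j\le k+1),
\end{equation}
where the integers $n_{j}$ are computable and do not depend on $\gamma$.

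\emph{The map $\Phi$.} For $p\in\R^{k}$ put $p_{k+1}=0$ and
\[
\beta_{j}=p_{j}+\alpha+(n_{j}+\delta)\lambda\quad(1\le j\le k+1),\qquad
\Phi(p)=f_{a,\lambda,\beta}.
\]
By \eqref{eq:Y} and \eqref{eq:T}, the map $\Phi$ is affine and injective,
and its coefficients are computable integers.

Suppose $\Phi(p)$ is almost entropic, and let $\gamma$ be a solution given
by Theorem~\ref{thm:source}(1). Subtracting the case $j=k+1$ of
\eqref{eq:queries} from the others gives $\ell_{j}(\gamma)=p_{j}$. The
restriction of $\gamma$ to $[m]$ lies in $\cB_{m}$, so $p\in\ell(\cB_{m})$.

Conversely, let $p=\ell(h)$ with $h\in\cB_{m}$. Extend $h$ to a
polymatroid $\gamma$ on $B$ by taking its direct sum with elements of rank
between $0$ and $1$. Choose the ranks on $B'$ so that they add up to
$\alpha-\ell_{0}(h)$, and those on $B''$ so that $\gamma(B)=\lambda$. The
sizes of $B'$ and $B''$ allow this. Make the remaining elements loops;
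they include $0,d-2,d-1$. Then $\varphi_{j}(\gamma)=p_{j}+\alpha$, so
$\gamma$ is a solution by \eqref{eq:queries}. By
Theorem~\ref{thm:source}(2), $\Phi(p)$ is almost entropic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $v$ is not a polymatroid, output a vector with a negative entry. If
$v=0$, output $0$. Otherwise take disjoint sets $R_{U}$ of size $v(U)$,
one for each nonempty $U\subseteq[m]$. Let $m'=\sum_{U}v(U)$ be the size
of their union, and put $R'_{U}=\bigcup_{i\in U}R_{\{i\}}$. On $\cB_{m'}$
consider the integer form
\[
\ell(h)=\sum_{U}\bigl(h(R_{U})-h(R_{U}\mid R'_{U})-h(R'_{U}\mid R_{U})\bigr).
\]
We claim that $v$ is almost entropic if and only if $m'\in\ell(\cB_{m'})$.

The term indexed by $U$ is at most $v(U)$. If $\ell(h)=m'$, then every
term attains this bound. So $h(R'_{U})=h(R_{U})=v(U)$ for all $U$, and $v$
is almost entropic.

Conversely, suppose $v$ is almost entropic. Name each nonempty
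$U\subseteq[m]$ by a new element, and apply Lemma~\ref{lem:coding} to
these elements with $c_{U}=v(U)$. Index the $v(U)$ coordinates of $z_{U}$
by $R_{U}$. The entropy functions of the resulting $m'$ variables, divided
by $\nu$, lie in the compact set $\cB_{m'}$. Any limit point $h$ satisfies
$h(R_{U})=h(R'_{U})=h(R_{U}R'_{U})=v(U)$, and so $\ell(h)=m'$.

Now apply Theorem~\ref{thm:sections} with $k=1$, and output $v'=\Phi(m')$.
This is the required reduction. The problem of deciding, from $m$ and
$v\in\Z^{2^{m}}$, whether $v\in\cone{m}$ is undecidable by
\cite[Thm.~1]{Yashfe}. Hence $\cone{64}\cap\Z^{2^{64}}$ is undecidable.
Adding loops to $v'$ gives the same conclusion for every $n>64$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:line}]
Chen \cite[Sec.~6.1]{ChenImages} shows that for some $m$, and some finite
sum $\Delta$ of conditional entropies and mutual informations, the number
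\[
\xi=\max\{h(1):h\in\cone{m},\ h([m])=1,\ \Delta(h)=0\}
\]
is not computable. Define $\ell$ on $\cB_{m+1}$ by
\[
\ell(h)=\bigl(\Delta(h)+h([m]\mid m+1),\ h(1)\bigr).
\]
If the first coordinate vanishes, then $\Delta(h)=0$ and $h([m])\le1$, so
$h(1)\le\xi$ by homogeneity. Every value in $[0,\xi]$ occurs: scale a
maximizer, and let $m+1$ name the set $[m]$. Apply
Theorem~\ref{thm:sections} with $k=2$, and put $u=\Phi(0,0)$ and
$w=\Phi(0,1)-u$. Then $u+xw\in\cone{68}$ exactly when $0\le x\le\xi$. So
$iu+jw$ is almost entropic exactly when $j/i\le\xi$, and an algorithm
deciding this would compute $\xi$.
\end{proof}

\end{document}
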